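# Short proofs for the pseudocentres of unitriangular groups and free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudocentre of a group is the intersection of the normal closures of the centralizers of its elements. Brescia, Di Siena, Ingrosso and Trombetti proved that the pseudocentre of the unitriangular group over any field is the largest abelian term of its upper central series. We give a one-page proof, based on the fact that two subspaces of more than half the ambient dimension intersect. We also give short elementary proofs of their results on free products and on a polycyclic group with trivial pseudocentre.

## 1. Introduction

The *pseudocentre* of a group $G$ is
$$P(G)=\bigcap_{g\in G}C_G(g)^G,$$
where $C_G(g)^G$ is the normal closure of the centralizer of $g$. Wiegold [8] introduced it and proved that it is non-trivial in every non-trivial finite group.

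The memoir [1] computes $P(G)$ for many groups, without designating a single main theorem. Our main subject is its theorem on unitriangular groups. We also treat two other results from its abstract whose proofs are long. All three are proved at full strength, and no result of [1] is used. We do not revisit the other parts of [1], such as those on wreath products, branch groups and Thompson's group.

Let $\mathrm{UT}_n(F)$ be the group of upper unitriangular $n\times n$ matrices over a field $F$, and put
$$U_m=\{z\in \mathrm{UT}_n(F): z_{ij}=0\text{ whenever }0<j-i<m\}\qquad(1\le m\le n).$$
It is standard that $U_m$ is the term $Z_{n-m}$ of the upper central series, and that it is abelian exactly when $2m\ge n$.

**Theorem 1** ([1, Theorem 4.2]). *For every field $F$ and every $n\geq 1$,*
$$P(\mathrm{UT}_n(F))=U_{\lceil n/2\rceil}=Z_{\lfloor n/2\rfloor}(\mathrm{UT}_n(F)).$$

**Theorem 2** ([1, Theorem 6.9]). *If $H$ and $K$ are groups with $|H|\ge3$ and $|K|\ge2$, then $P(H*K)=1$.*

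**Theorem 3** ([1, Example 3.2]). *Let $G=\mathbb Z^2\rtimes\mathbb Z$, where a generator of $\mathbb Z$ acts by $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. This polycyclic metabelian group of Hirsch length $3$ has trivial pseudocentre. It is also residually pseudonilpotent of class at most $2$.*

Here a group $Q$ is *pseudonilpotent of class at most $2$* if $Q/P(Q)$ equals its own pseudocentre.

### Previous proofs and what is new

The only earlier proofs I know are those in [1] and its appendix. The contribution of this note is the following simplifications.

* **Theorem 1.** The hard inclusion is $U_{\lceil n/2\rceil}\le P(G)$. In [1] it is proved by an induction along the upper central series and a second induction on the pattern of non-zero entries of $g$, with four cases and repeated normalization by conjugation. We replace this by one dimension count and one commutator identity, applied to all $g$ at once. For the easier reverse inclusion we use essentially the test matrix of [1] and verify it in full.

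* **Theorem 2.** The proof in [1] constructs five families of iterated commutators, according to the sizes of the factors. It treats $C_2*C_3$ separately, using Pell's equation or Chebyshev polynomials. Genevois's appendix proves a more general theorem, on acylindrically hyperbolic groups, using small cancellation and the theory of hyperbolically embedded subgroups [2]. Our proof uses a single word $x^3y$ for all factors, together with textbook facts.

* **Theorem 3.** The proof in [1] uses divisibility properties of Fibonacci numbers, Pisano periods, an auxiliary estimate on Fibonacci sums and a Diophantine analysis. Ours uses one inequality between norms.

## 2. Proof of Theorem 1

Write $G=\mathrm{UT}_n(F)$. Let $e_{ij}$ denote the matrix units, and let $[a,b]$ denote an interval of indices.

### 2.1. The inclusion $U_{\lceil n/2\rceil}\le P(G)$

Every $z\in G$ is the product of the matrices $1+z_{ij}e_{ij}$ with $i<j$, taken in order of decreasing $i$. So fix $g\in G$, put $K=C_G(g)^G$, and fix $u<v$ with $2(v-u)\ge n$. It suffices to show that $1+te_{uv}\in K$ for all $t\in F$.

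Put $k=2u-1$, so that $u\le k<2v-n\le v$. Let $R$ be the space of matrices supported in the rectangle $[u,k]\times[k+1,v]$. Any product of two elements of $R$ is zero, so
$$W=\{D\in R: 1+tD\in K\text{ for all }t\in F\}$$
is a subspace of $R$. We must show that $e_{uv}\in W$.

If $h\in G$ and both $D$ and $hDh^{-1}$ lie in $R$, then
$$h(1+tD)h^{-1}(1+tD)^{-1}=1+t(hDh^{-1}-D).$$
Since $K$ is normal, for such $h$ and $D$ we get
$$hDh^{-1}-D\in W\quad\text{whenever } h\in K \text{ or } D\in W. \tag{1}$$

**The space $W$ is non-zero.** The column vectors supported in $[1,k]$ form a $g$-invariant space of dimension $k$. Those supported in $[u,k]$ form a subspace $X$ of dimension $u>k/2$. Hence there is a non-zero $x\in X\cap g^{-1}X$.

Likewise, the row vectors supported in $[k+1,n]$ form a $g$-invariant space of dimension $n-k$. Those supported in $[k+1,v]$ form a subspace $Y$ of dimension $v-k>(n-k)/2$. Hence there is a non-zero $y\in Y\cap Yg$.

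The non-zero matrices $E=xy$ and $gEg^{-1}=(gx)(yg^{-1})$ both lie in $R$. If they are equal, then every $1+tE$ centralizes $g$, so $E\in W$. Otherwise their difference is a non-zero element of $W$, by (1) with $h=g\in K$.

**Moving to the corner.** Let $D\in W$. Applying (1) with $h=1+e_{ui}$ and with $h=1-e_{jv}$ gives
$$e_{ui}D\in W\quad(u<i\le k),\qquad De_{jv}\in W\quad(k<j<v).$$
Start with any non-zero $D\in W$. If it has a non-zero row $i\ne u$, replace it by $e_{ui}D$. If it now has a non-zero column $j\neq v$, replace it by $De_{jv}$. The result is a non-zero multiple of $e_{uv}$. Thus $e_{uv}\in W$.

### 2.2. The inclusion $P(G)\le U_{\lceil n/2\rceil}$

Fix $u<v$ with $2(v-u)<n$. Taking the diagonal block on $[u,v]$ is a homomorphism on $G$. It suffices to find $g$ whose centralizer lies in the kernel: then $P(G)$ lies in the kernel too, so $z_{uv}=0$ for every $z\in P(G)$.

Since $v-u\le(u-1)+(n-v)$, we can choose $r\in[u,v]$ and order-reversing injections
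$$\sigma:[u,r-1]\to[1,u-1],\qquad \tau:[r+1,v]\to[v+1,n].$$
Empty domains are allowed. Put
$$g=1+N,\qquad N=\sum_{u\le i<r}e_{\sigma(i),i}+\sum_{r<j\le v}e_{j,\tau(j)}.$$
Let $c\in C_G(g)$, so that $Nc=cN$, and let $u\le i<j\le v$. If $i<r$, then
$$c_{ij}=(Nc)_{\sigma(i),j}=(cN)_{\sigma(i),j}=\begin{cases}c_{\sigma(i),\sigma(j)}&\text{if }j<r,\\0&\text{otherwise.}\end{cases}$$
If $i\ge r$, then $j>r$, and
$$c_{ij}=(cN)_{i,\tau(j)}=(Nc)_{i,\tau(j)}=\begin{cases}c_{\tau(i),\tau(j)}&\text{if }i>r,\\0&\text{otherwise.}\end{cases}$$
The entries of $c$ on the right lie below the diagonal, because $\sigma$ and $\tau$ reverse order. So $c_{ij}=0$, and the block of $c$ on $[u,v]$ is the identity. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $G=H*K$ with $|H|\ge3$ and $|K|\ge2$. We first prove the following.

**Proposition 4.** *Every non-trivial normal subgroup $N$ of $G$ contains an element $g$ with $C_G(g)=\langle g\rangle$.*

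For non-abelian free groups of finite rank this is in [4, Lemmas 4.3 and 4.4]. The periodicity arguments below are simple instances of classical ideas on words [3, 5], and we give them in full.

*Proof.* Let $S$ be the set of elements whose reduced form begins with a syllable from $H$ and ends with a syllable from $K$. By uniqueness of reduced forms, $S$ is a free semigroup on the letters $hk$, where $1\ne h\in H$ and $1\ne k\in K$. Lengths of words in $S$ are counted in these letters.

**Choice of $g$.** We have $N\not\le H$, since $H\cap k^{-1}Hk=1$ for $1\neq k\in K$. Take $w\in N\setminus H$. After conjugating by an element of $H$, we may write $w=bz$, where $b\in H$ may be trivial and $z$ is a reduced word beginning and ending in $K$. For every $1\neq a\in H$, the element
$$aw^{-1}a^{-1}w=a\cdot z^{-1}\cdot(b^{-1}a^{-1}b)\cdot z$$
lies in $N$. The right side is reduced and belongs to $S$. Two choices of $a$ therefore give distinct words $x,y\in N\cap S$ of the same length $\ell$. Put
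$$g=x^3y\in N.$$

**The infinite word $g^\infty=ggg\cdots$ has least period $4\ell$.** Write its letters as $s_0s_1s_2\cdots$. Its periods are the multiples of its least period $p$, so $p$ divides $4\ell$. Since $g$ begins with $xxx$, we have $s_i=s_{i+\ell}$ for $0\le i<2\ell$. If $p\le2\ell$, these indices cover a full period. Then $s_i=s_{i+\ell}$ for all $i$, which contradicts $x\ne y$. Hence $p=4\ell$.

**The centralizer.** Let $c$ commute with $g$, and choose $m\geq 1$ so that $g^m$ has more syllables than $c$. The element $d=g^mc=cg^m$ begins with the first syllable of $g$, by the first expression. It ends with the last syllable of $g$, by the second. So $d\in S$.

From $dg^j=g^jd$ for all $j\geq 1$ we get $dg^\infty=g^\infty$. Thus $d$ is a prefix of $g^\infty$ whose length is a period, and hence a multiple of $4\ell$. So $d$ is a power of $g$, and so is $c$. ∎

By Proposition 4, $P(G)$ lies in every non-trivial normal subgroup of $G$. To finish, we use two textbook facts, which are also used in [1]:

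* The kernel $L$ of $H*K\to H\times K$ is free on the commutators $[h,k]$ with $1\ne h\in H$ and $1\ne k\in K$ [7, I.1.3].
* The lower central series of a free group has trivial intersection (Magnus; see [6, §6.1]).

Here $L$ has rank at least $2$, so every term $\gamma_i(L)$ of its lower central series is a non-trivial normal subgroup of $G$. Therefore
$$P(G)\le\bigcap_{i\geq 1}\gamma_i(L)=1.$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Let $\varphi=(1+\sqrt5)/2$, $\psi=(1-\sqrt5)/2$ and $A=\mathbb Z[\varphi]$. In the basis $(\varphi,1)$, multiplication by $\varphi$ has the matrix in the statement. So $G$ is the group of permutations
$$z\mapsto\varphi^rz+b\qquad(r\in\mathbb Z,\ b\in A)$$
of $A$. Let $\nu$ be the absolute value of the norm of $\mathbb Q(\sqrt5)$. It is multiplicative, and it takes positive integer values on $A\setminus\{0\}$. For $j\ge1$,
$$\nu(\varphi^j-1)=(\varphi^j-1)\,|1-\psi^j|,\qquad \tfrac13<|1-\psi^j|<2. \tag{2}$$

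Fix an integer $m\ge2$. Since $\varphi$ is a unit of the finite ring $A/mA$, we can choose $n\ge 1$ with
$$\varphi^n\equiv1\pmod{mA},\qquad \varphi^n-1>6m^2\varphi^{n/2}.$$
Put $g(z)=\varphi^nz+m$. We claim that $C_G(g)=\langle g\rangle$.

Suppose that $h(z)=\varphi^rz+b$ commutes with $g$. Multiplying $h$ by a power of $g$ and inverting if necessary, we may assume that $0\le r\le n/2$. The equation $gh=hg$ reads
$$(\varphi^n-1)\,b=(\varphi^r-1)\,m.$$
If $r>0$, then $b\ne0$, and (2) gives
$$\tfrac13(\varphi^n-1)\le\nu(\varphi^n-1)\le m^2\nu(\varphi^r-1)\le2m^2\varphi^{n/2}.$$
This contradicts the choice of $n$. So $r=0$, hence $b=0$, and the claim follows.

Now $g$ acts trivially on $A/mA$. Therefore so does $P(G)\le\langle g\rangle^G$. This holds for every $m$, and $\bigcap_m mA=0$. Hence $P(G)$ acts trivially on $A$, that is, $P(G)=1$.

For the last assertion, identify $A$ with the translation subgroup. Let $p\ne5$ be prime and put $Q=G/pA$. The ring $A/pA\cong\mathbb F_p[t]/(t^2-t-1)$ is a product of fields, and each factor $M$ is a minimal normal subgroup of $Q$.

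We now use Wiegold's argument. For $q\in Q$ and $1\ne a\in M$, either $a$ centralizes $q$ or $[a,q]\neq1$. In both cases $M\cap C_Q(q)^Q\ne1$, so $M\le C_Q(q)^Q$ by minimality. Thus $A/pA\le P(Q)$. It follows that $Q/P(Q)$ is cyclic, and so equals its own pseudocentre. Since $\bigcap_{p\ne5}pA=0$, this proves Theorem 3. ∎
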